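\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lk}{\mathcal{L}_K}
\newcommand{\dba}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\str}{\operatorname{Tr}_{\mathrm{s}}}
\newcommand{\td}{\operatorname{Td}}
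\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\br}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Comparison of equivariant torsion forms]{A Short Proof of the Comparison Formula for Equivariant Analytic Torsion Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Li recently extended to K\"ahler fibrations the formula of Bismut and Goette which compares the equivariant analytic torsion with its infinitesimal version. We give a short proof in the same generality, and we correct a sign in the statement. After one real variable is added, the relevant two parameter heat kernel becomes the Laplace transform of an ordinary heat kernel. Laplace's method then gives its small time behavior uniformly, and the formula reduces to the constant term of a single integral.
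\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Holomorphic analytic torsion was introduced by Ray and Singer \cite{RS}. Building on \cite{BGS}, Bismut and K\"ohler \cite{BK} made it a differential form on the base of a K\"ahler fibration, and Ma \cite{Ma} defined these forms in the presence of a compact group. The equivariant torsion is in general a singular function of the group element. To describe its singularities, Bismut and Goette \cite{BG} constructed a second, infinitesimal torsion, and proved that the two differ by local terms. Their formula has been applied in Arakelov geometry \cite{KR} and to explicit computations \cite{Ko}. Liu and Ma \cite{LM} obtained a parallel result for $\eta$-forms. Recently Li \cite{Li} proved the formula for torsion forms of all degrees, over an arbitrary complex base.

The proofs in \cite{BG,LM,Li} rest on the localization techniques of Bismut and Lebeau \cite{BL}, adapted to operators which are not bounded below. They require uniform resolvent estimates in several ranges of two parameters. In \cite{Li} there is a further difficulty. The space of $\partial$- and $\dba$-exact forms need not be closed, so the primitives have to be followed through every limit. The purpose of this paper is to prove Li's theorem without these estimates.

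We first fix the setting, with the conventions of \cite{Li}. Let $\pi:W\to S$ be a proper holomorphic submersion whose fibers $X$ have complex dimension $\ell$. Let $\omega$ be a real closed $(1,1)$-form on $W$ such that $\ip{U,V}=\omega(JU,V)$ is a metric on $T_\R X$. Let $(\xi,h^\xi)$ be a holomorphic Hermitian vector bundle on $W$ such that the spaces $H^q(X,\xi|_X)$ have locally constant dimension. A compact Lie group $G$ acts holomorphically on $W$ and $\xi$, and preserves $\omega$, $h^\xi$ and each fiber.

For $K\in\mathfrak g$, let $K^X$ be the associated vector field. Let $\lk$ be the Lie derivative, so that $e^K$ acts on sections as $\exp(-\lk)$. We assume that there is an equivariant moment map $\mu:W\to\mathfrak g^*$, with
\begin{equation}\label{moment}
d\ip{\mu,K}+i_{K^X}\omega=0 .
\end{equation}
Take $g\in G$, and $K$ in the Lie algebra $\mathfrak z(g)$ of its centralizer. Let $W_g$ be the fixed point set of $g$, and let $W_{g,K}$ be the zero set of $K^X$ in $W_g$. These manifolds fiber over $S$, with fibers $X_g$ and $X_{g,K}$. Put
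\[
f=i\ip{\mu,K},\qquad \vartheta=\ip{K^X,\cdot\,},\qquad d_K=d-2i\pi\, i_{K^X}.
\]
Here $\vartheta$ is extended by zero on the $\omega$-orthogonal complement $T^HW$ of $TX$.

For $E=TX$ or $\xi$, let $R^E$ be the curvature of the Chern connection $\nabla^E$, and let $m^E=\nabla^E_{K^X}-\lk$. Write $B=m^{TX}-R^{TX}/2i\pi$. For small $K$, the form $\eta=\td_{g,K}(TX,h^{TX})\ch_{g,K}(\xi,h^\xi)$ on $W_g$ is
\begin{equation}\label{eta}
\eta={\det}_{TX_g}\Big(\frac{B}{1-e^{-B}}\Big)\,
{\det}_{N_{X_g/X}}\big(1-g^{-1}e^{-B}\big)^{-1}\,
\Tr\big[g\,e^{m^\xi-R^\xi/2i\pi}\big].
\end{equation}
It is $d_K$-closed \cite[Theorem 7.7]{BGV}. The same expression, with $X_{g,K}$ in place of $X_g$, gives the form $\eta_0=\td_{ge^K}(TX,h^{TX})\ch_{ge^K}(\xi,h^\xi)$ on $W_{g,K}$.

For a function $h$ of $t>0$ with suitable expansions at $0$ and $+\infty$, put
\[
\Reg(h)=\frac{\partial}{\partial s}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^{+\infty}t^{s-1}h(t)\,dt ,
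\]
where the integrals over $]0,1]$ and $[1,+\infty[$ are continued separately (see Section \ref{s:reg}). Let $\BB_t$ and $N_t$ be the Bismut superconnection and the number operator, recalled in Section \ref{s:super}. Let $\Phi$ multiply $2p$-forms by $(2i\pi)^{-p}$. Set
\begin{equation}\label{gamma}
\gamma_{g,K}(t)=\Phi\str\Big[g\Big(N_t-\frac ft\Big)
\exp\Big(-\lk-\Big(\BB_t+\frac{c(K^X)}{2\sqrt{2t}}\Big)^2\Big)\Big].
\end{equation}
The infinitesimal torsion form and Ma's torsion form are
\[
T_{g,K}(\omega,h^\xi)=-\Reg(\gamma_{g,K}),\qquad
T_{ge^K}(\omega,h^\xi)=-\Reg(\gamma_{ge^K,0}).
\]
One usually subtracts the limit at $+\infty$ first. This makes no difference, because $\Reg$ vanishes on constants.

Two local terms enter the comparison. The first involves Bismut's equivariant Bott--Chern current $S_K(W_g,\omega)$ \cite{B90}. By its definition,
\begin{equation}\label{current}
\int_{X_g}\eta\,S_K(W_g,\omega)=-\Reg\Big(v\mapsto\frac1v\int_{X_g}\frac{\omega}{2\pi}\,\eta\, b_v\Big),
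\qquad b_v=\exp\Big(\frac{d_K\vartheta}{4i\pi v}\Big).
\end{equation}
The second involves the function of Bismut and Goette
\begin{equation}\label{Igenus}
I(\theta,\theta',x)=\sum_{k\in\Z,\ 2k\pi+\theta\ne0}
\frac{\log\big(1+\frac{\theta'}{2k\pi+\theta}\big)}{i(2k\pi+\theta+\theta')+x}.
\end{equation}
Let $X_K$ be the zero set of $K^X$ in $X$. Over $W_{g,K}$, split $N_{X_K/X}$ into the subbundles $E$ on which $g=e^{i\theta}$ and $m^{TX}=i\theta'$. The form $I_{g,K}(N_{X_K/X})$ is the sum of the forms $\Tr[I(\theta,\theta',-R^E/2i\pi)]$.

Let $P^S$ be the space of sums of smooth $(p,p)$-forms on $S$. Let $P^{S,0}$ consist of those of the form $\partial\alpha_1+\dba\alpha_2$ with $\alpha_1,\alpha_2$ smooth. The following is the main result of \cite{Li}, with the sign corrected as explained in Remark \ref{r:sign}.

\begin{theorem}\label{main}
Let $g\in G$, $K_0\in\mathfrak z(g)$, and let $S_0\subset S$ be a relatively compact open set. There is $\beta>0$ such that, for $K=zK_0$ with $z\in\R$ and $0<|z|<\beta$, the form $T_{g,K}(\omega,h^\xi)$ is well defined on $S_0$, and in $P^{S_0}/P^{S_0,0}$,
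\begin{equation}\label{comparison}
T_{ge^K}(\omega,h^\xi)-T_{g,K}(\omega,h^\xi)
=\int_{X_g}\eta\,S_K(W_g,\omega)-\int_{X_{g,K}}\eta_0\,I_{g,K}(N_{X_K/X}).
\end{equation}
\end{theorem}

The base $S$ need not be compact or K\"ahler, and $S_0$ can be chosen to contain any given compact set.

\begin{remark}\label{r:sign}
In \cite[Theorem 0.2]{Li} the two torsion forms appear interchanged. This is a misprint: the three boundary terms computed in \cite[\S5.4]{Li} add up to \eqref{comparison}. The two versions cannot both hold. For example, let $S$ be a point, $X=\mathbb P^1$, and $\xi$ trivial. If $g$ and $e^K$ are the rotations by $\pi$ and $z$ about the same axis, the right-hand side of \eqref{comparison} is $-z^2/8+\cO(z^3)$.
\end{remark}

The proof has two ingredients. The first is that, up to explicit exact terms, $\gamma_{g,K}-\gamma_{ge^K,0}=tF'(t)$, where $F(t)$ is the integral of one supertrace over a parameter $\sigma\in[0,1]$. So we only need the constant and logarithmic terms of $F$ at $t=0$.

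The second is that the operator in this supertrace, suitably normalized, is a polynomial in $z/t$. Replacing $z/t$ by $\partial/\partial y$ leads to an elliptic operator on $X\times\R$ which depends on neither $t$ nor $z$. The classical expansion of its heat kernel shows that, up to powers of $t$, every supertrace we meet is a \emph{smooth} function of $\sigma$ and $t/\sigma$. This includes the primitives of the exact terms, which therefore need no separate study.

Much is borrowed. The two parameter superconnection, its transgression and Lichnerowicz formulas, the splitting of the moment map, and the harmonic oscillator which produces $I$ come from \cite{BG}, and from \cite{LM,Li} for families. We rederive what we need of them. Absorbing potentials into a metric in one more dimension is the classical device of Kaluza, Klein and Eisenhart \cite{E}. Related semiclassical heat kernel expansions are in \cite{BP}. Getzler's rescaling \cite{Ge} is applied to an expansion already known to exist, as in \cite[Chapter 4]{BGV}. No result of \cite{BG,LM,Li} is assumed. Li also shows that $T_{g,zK_0}$ is analytic in $z$; we neither use nor reprove that separate statement.

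Section \ref{S1} contains the algebraic preliminaries. In Section \ref{S2} we state three intermediate results and deduce Theorem \ref{main}. They are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}.

\section{Regularized integrals and superconnections}\label{S1}

In Section \ref{s:reg} we collect elementary facts on $\Reg$. In Section \ref{s:super} we introduce the superconnection which interpolates between the two torsions, and in Section \ref{s:trans} we prove its transgression formula.

\subsection{Regularized integrals}\label{s:reg}

Let $\Omega$ be the Fr\'echet space of smooth forms on $S_0$. Unless stated otherwise, estimates on such forms refer to its topology. We write $\equiv$ for equality modulo $\partial\Omega+\dba\Omega$. The smaller space $d\Omega$ is closed, since by de Rham's theorem it consists of the closed forms with vanishing periods.

Call a continuous function $h:\,]0,+\infty[\,\to\Omega$ \emph{admissible} if near each end it is a finite sum of terms $t^{j/2}h_j$ and $t^{j/2}\log t\;h_j'$, $j\in\Z$, up to a remainder which is $\cO(t^\delta)$ at $0$ and $\cO(t^{-\delta})$ at $+\infty$, for some $\delta>0$. Then $\int_0^1t^{s-1}h\,dt$ and $\int_1^{+\infty}t^{s-1}h\,dt$ continue meromorphically to $s=0$. We define $\Reg(h)$ as the coefficient of $s$ in the Laurent expansion of their sum divided by $\Gamma(s)$.

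The map $\Reg$ vanishes on pure powers $t^jh_j$. It commutes with continuous linear maps, in particular with $\partial$, $\dba$ and the projection $\Omega\to\Omega/d\Omega$. If $h=h_{-1}/t+h_0+\cO(t^\delta)$ at $0$ and $h=\cO(t^{-\delta})$ at $+\infty$, then
\begin{equation}\label{reg}
\Reg(h)=\int_0^1\Big(h-\frac{h_{-1}}t-h_0\Big)\frac{dt}t+\int_1^{+\infty}h\,\frac{dt}t-h_{-1}-\Gamma'(1)h_0 .
\end{equation}

\begin{lemma}\label{l:der}
Suppose that $tF'(t)$ is admissible, that $F(t)\to0$ as $t\to+\infty$, and that $F(t)=F_{-1}/t+F_{\log}\log t+F_0+o(1)$ as $t\to0$. Then $\Reg(tF')=-F_0-\Gamma'(1)F_{\log}$.
\end{lemma}

\begin{proof}
Integrate the expansions of $h=tF'$ and compare them with those of $F$. This shows that \eqref{reg} applies, with $h_{-1}=-F_{-1}$ and $h_0=F_{\log}$. Its two integrals equal $F(1)-F_{-1}-F_0$ and $-F(1)$.
\end{proof}

The next lemma is the simplest case of the singular asymptotics lemma of Br\"uning and Seeley \cite{BS}; see also \cite{GG}.

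\begin{lemma}\label{l:corner}
Let $h:[0,1]^2\to\Omega$ be smooth. As $t\to0$, the integral $\int_t^1h(t/v,v)\,dv/v$ has a complete expansion in $t^j$ and $t^j\log t$, $j\ge0$. Its terms with $j=0$ are
\[
-h(0,0)\log t+\int_0^1\big(h(0,v)-h(0,0)\big)\frac{dv}v+\int_0^1\big(h(\sigma,0)-h(0,0)\big)\frac{d\sigma}\sigma .
\]
\end{lemma}

\begin{proof}
Write $h(\sigma,v)=h(0,0)+vh_1(v)+\sigma h_2(\sigma)+\sigma v\,h_3(\sigma,v)$ with smooth $h_i$. The integral equals
\[
-h(0,0)\log t+\int_t^1h_1\,dv+\int_t^1h_2\,d\sigma+t\int_t^1h_3(t/v,v)\frac{dv}v .
\]
The last term is $\cO(t\log t)$, and we repeat the argument with $h_3$.
\end{proof}

\subsection{A two parameter superconnection}\label{s:super}

Let $\mathbb E$ be the bundle over $S$ of fiberwise sections of $\Lambda(T^{*(0,1)}X)\otimes\xi$. Let $\nabla^{\mathbb E}$ be the covariant derivative along $T^HW$. For $U\in T^{(1,0)}X$, put $c(U)=\sqrt2\ip{U,\cdot\,}\wedge$ and $c(\overline U)=-\sqrt2\,i_{\overline U}$. For vector fields $U,V$ on $S$ with horizontal lifts $U^H,V^H$, let $T(U,V)$ be the vertical part of $-[U^H,V^H]$, and let $\omega^H(U,V)=\omega(U^H,V^H)$. If $N_V$ denotes the degree in $\mathbb E$, then
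\[
\BB_t=\sqrt t\,(\dba^X+\dba^{X,*})+\nabla^{\mathbb E}-\frac{c(T)}{2\sqrt{2t}},\qquad N_t=N_V+\frac{i\omega^H}t .
\]
We have $\BB_t=\BB_t''+\BB_t'$, where $\BB''_t=\sqrt t\,\dba^X+\nabla^{\mathbb E\,\prime\prime}-c(T^{(1,0)})/2\sqrt{2t}$. All commutators below are supercommutators. By \cite[Theorem 2.6]{BGS},
\begin{equation}\label{BGS}
\BB_t''^2=\BB_t'^2=0,\qquad 2t\partial_t\BB''_t=-[\BB''_t,N_t],\qquad 2t\partial_t\BB'_t=[\BB'_t,N_t].
\end{equation}

For $r\in\mathbb C$, set
\[
\cA''=e^{rf/2}\,\BB_t''\,e^{-rf/2},\qquad \cA'=e^{-rf/2}\,\BB'_t\,e^{rf/2},\qquad \cA=\cA''+\cA',\qquad H=\lk+\cA^2 .
\]
By \eqref{moment}, $f$ is constant in horizontal directions and has fiberwise gradient $iJK^X$. Hence
\begin{equation}\label{A}
\cA=\BB_t+\frac{r\sqrt t}{2\sqrt2}\,c(K^X).
\end{equation}
Thus $r=0$ corresponds to $T_{ge^K}$, and $r=1/t$ to $T_{g,K}$. Since $\cA^2=[\cA'',\cA']$, both $\cA'$ and $\cA''$ commute with $H$. They also commute with $g$.

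By an \emph{insertion} we mean a fiberwise differential operator of order at most one on $\mathbb E$, with coefficients in forms on $S$, which is polynomial in $r$ and $t^{\pm1/2}$ and commutes with $g$ and $\lk$. For insertions $Q_1,Q_2$, define the \emph{brackets}
\[
\br{Q_1}=\str\big[gQ_1e^{-H}\big],\qquad
\br{Q_1,Q_2}=\int_0^1\str\big[gQ_1e^{-\tau H}Q_2e^{-(1-\tau)H}\big]\,d\tau .
\]
They are forms on $S$ depending on $(t,r)$, and
\begin{equation}\label{gammas}
\gamma_{g,K}(t)=\Phi\br{N_t-f/t}\big|_{r=1/t},\qquad \gamma_{ge^K,0}(t)=\Phi\br{N_t}\big|_{r=0}.
\end{equation}
These two forms lie in $P^S$. Indeed, give $(p,q)$-forms on $S$ with values in $\mathbb E$ the weight $N_V+q-p$. Then $\cA''$ raises the weight by one, $\cA'$ lowers it by one, and so $H$ preserves it.

\subsection{A transgression formula}\label{s:trans}

For an insertion $Q$, write $Q'=[\cA',Q]$ and $Q''=[\cA'',Q]$. Note that $f',f'',N_t',N_t''$ are insertions.

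\begin{proposition}\label{p:trans}
We have $t\partial_t\br f=\partial_r\br{N_t}+\partial\alpha_1+\dba\alpha_2$, where
\[
2\alpha_1=\br{f,N_t''}-\br{N_t,f''},\qquad 2\alpha_2=\br{N_t,f'}-\br{f,N_t'}.
\]
\end{proposition}

\begin{proof}
The supertrace vanishes on supercommutators. Hence $\br{\cdot,\cdot}$ is graded symmetric, and for even $Q_1$,
\begin{equation}\label{leibniz}
\dba\br{Q_1,Q_2}=\br{[\cA'',Q_1],Q_2}+\br{Q_1,[\cA'',Q_2]},
\end{equation}
where the brackets are extended to operators of any order. The same holds for $\partial$ and $\cA'$.

Let $(\mathsf D,P,Q)$ be either $(t\partial_t,f,N_t)$ or $(\partial_r,N_t,f)$. In both cases $\mathsf DP=0$. By \eqref{BGS} and the definition of $\cA$, we have $2\mathsf D\cA''=-Q''$ and $2\mathsf D\cA'=Q'$. So $2\mathsf DH=[\cA'',Q']-[\cA',Q'']$. Duhamel's formula and \eqref{leibniz} give
\[
2\mathsf D\br P=-2\br{P,\mathsf DH}=\partial\br{P,Q''}-\dba\br{P,Q'}+\br{P'',Q'}+\br{Q'',P'}.
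\]
The sum of the last two terms is symmetric in $P$ and $Q$. It cancels when we subtract the two cases.
\end{proof}

\section{A proof of Theorem \ref{main}}\label{S2}

Section \ref{s:inter} states the analytic results that we need. In Section \ref{s:const} we reduce the theorem to a constant term, which is evaluated in Section \ref{s:eval}. Throughout, $K=zK_0$ is fixed, with $0<|z|<\beta$ and $\beta$ small.

\subsection{Intermediate results}\label{s:inter}

\begin{theorem}\label{t:large}
There are $r_0,c>0$ such that, for $|r|<r_0$ and $t\ge1$, every bracket is a Laurent polynomial in $\sqrt t$ with coefficients holomorphic in $r$, up to a uniform error $\cO(e^{-ct})$. No positive power of $t$ occurs in $\br f$ or $\br{N_t}$.
\end{theorem}

For small $t$ we replace $r\in[0,1/t]$ by the variable
\[
\sigma=1-rt\in[0,1].
\]
Call $h:\,]0,1]\times[0,1]\to\Omega$, $(t,\sigma)\mapsto h(t,\sigma)$, \emph{regular} if the two functions
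\[
(\sigma,v)\mapsto h(\sigma v,\sigma),\qquad (t,w)\mapsto h(t,tw)
\]
extend smoothly to $[0,1]^2$. They describe $h$ for $\sigma\ge t$ and for $\sigma\le t$ respectively.

\begin{theorem}\label{t:small}
Every bracket is a finite sum of terms $t^{j/2}h(t,\sigma)$, with $j\in\Z$ and $h$ regular. If $Q$ is $N_t$ or an invariant function on $W$, only integer powers of $t$ occur in $\br Q$. If $Q_1$ vanishes near $W_{g,K}$, then $\br{Q_1,Q_2}\to0$ as $t\to0$, for each fixed $\sigma>0$.
\end{theorem}

By \eqref{moment}, $f$ is locally constant on $W_{g,K}$. Choose a smooth function $f_0$ on $W$ which equals $f$ on $W_{g,K}$ and is locally constant near it. After averaging, $f_0$ is invariant under $g$ and $K$. For $\sigma\in\,]0,1]$, let $J_\sigma$ be the form on $W_{g,K}$ defined like $I_{g,K}(N_{X_K/X})$, with $I$ replaced by
\begin{equation}\label{J}
\sum_{k\in\Z}\frac{\sigma\theta'}{2k\pi+\theta+\sigma\theta'}\cdot\frac1{i(2k\pi+\theta+\theta')+x}.
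\end{equation}
A term with $2k\pi+\theta=0$ does not depend on $\sigma$, and the others are $\cO(\sigma/(1+k^2))$. So $J_\sigma$ has a limit $J_0$, and termwise integration gives
\begin{equation}\label{JI}
\int_0^1(J_\sigma-J_0)\frac{d\sigma}\sigma=I_{g,K}(N_{X_K/X}).
\end{equation}

\begin{theorem}\label{t:limits}
The following hold as $t\to0$, at each point of $S_0$.

\emph{a)} If $\sigma=wt$ with $w\ge0$ fixed, then $t\br{N_t}$ has a limit. Moreover, with $b_\infty=1$,
\[
\Phi\br f\to\int_{X_g}f\eta\,b_{1/w}.
\]

\emph{b)} If $\sigma\in\,]0,1]$ is fixed, then
\[
\Phi\br{f_0}\to\int_{X_{g,K}}f\eta_0,\qquad \frac\sigma t\,\Phi\br{f-f_0}\to\int_{X_{g,K}}\eta_0J_\sigma .
\]
\end{theorem}

\subsection{Reduction to a constant term}\label{s:const}

By \eqref{gammas} and Theorem \ref{t:small}, $\gamma_{g,K}$ is an integer power of $t$ times a smooth function of $t\in[0,1]$. Theorem \ref{t:limits} a) with $w=0$ then gives $\gamma_{g,K}=C_{-1}/t+C_0+\cO(t)$. By Theorem \ref{t:large}, $\gamma_{g,K}$ and $\gamma_{ge^K,0}$ have the same limit at $+\infty$, with error $\cO(t^{-1/2})$. So $T_{g,K}$ is well defined. The function $\gamma_{ge^K,0}$ is admissible by the same theorems.

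Set
\[
F(t)=\int_0^{1/t}\Phi\br f\,dr=\frac1t\int_0^1\Phi\br f\,d\sigma .
\]
By Proposition \ref{p:trans} and \eqref{gammas},
\begin{equation}\label{Fprime}
tF'(t)=\gamma_{g,K}(t)-\gamma_{ge^K,0}(t)+\Phi\partial\int_0^{1/t}\alpha_1\,dr+\Phi\dba\int_0^{1/t}\alpha_2\,dr .
\end{equation}
The integral of any bracket over $r\in[0,1/t]$ is admissible. At $+\infty$ this follows from Theorem \ref{t:large}, by expanding the coefficients in powers of $r$. At $0$ it follows from Theorem \ref{t:small} and Lemma \ref{l:corner}, because for regular $h$,
\[
\int_0^1h\,d\sigma=t\int_0^1h(t,tw)\,dw+\int_t^1\big(\sigma h(\sigma v,\sigma)\big)\big|_{\sigma=t/v}\frac{dv}v .
\]
Therefore $tF'$ is admissible. Since $\Reg$ commutes with $\partial$ and $\dba$, \eqref{Fprime} gives
\begin{equation}\label{diff}
T_{g,K}-T_{ge^K}\equiv-\Reg(tF').
\end{equation}

By Theorem \ref{t:large}, $F(t)=\cO(1/t)$ at $+\infty$. To expand $F$ at $0$, let $u(\sigma,v)$ be the value of $\Phi\br f$ at $t=\sigma v$. By Theorem \ref{t:small}, $(\sigma v)^ju$ is smooth on $[0,1]^2$ for some $j\ge0$. By Theorem \ref{t:limits}, $u$ has finite limits as $\sigma\to0$ with $v>0$ fixed, and as $v\to0$ with $\sigma>0$ fixed. So $(\sigma v)^ju$ is divisible by $\sigma^j$, and then by $v^j$. In other words, $u$ is smooth on $[0,1]^2$. In the same way, $\Phi\br f$ is smooth in $(t,w)\in[0,1]^2$.

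By Theorem \ref{t:limits} b), $u_0=u(\sigma,0)$ does not depend on $\sigma$. Hence
\[
u(\sigma,v)=u_0+v\,u_1(\sigma,v),\qquad u_1\text{ smooth}.
\]
Put $e(v)=\frac1v\int_{X_g}f\eta\,b_v$. By Theorem \ref{t:limits} a), $e(v)=u_0/v+u_1(0,v)$ for $v\le1$, and the part $\sigma\le t$ of $F(t)$ tends to $\int_1^{+\infty}e(v)\,dv/v$. Thus
\[
F(t)=\Big(\frac1t-1\Big)u_0+\int_t^1u_1(t/v,v)\frac{dv}v+\int_1^{+\infty}e(v)\frac{dv}v+o(1).
\]
We expand the first integral by Lemma \ref{l:corner}, apply Lemma \ref{l:der}, and compare with formula \eqref{reg} for $e$. Then \eqref{diff} becomes
\begin{equation}\label{two}
T_{g,K}-T_{ge^K}\equiv\Reg(e)+\int_0^1\big(u_1(\sigma,0)-u_1(0,0)\big)\frac{d\sigma}\sigma .
\end{equation}

\subsection{Evaluation of the two terms}\label{s:eval}

By \eqref{moment}, the form $\omega/2\pi-f$ is $d_K$-closed. Also $\partial_vb_v=-d_K(\vartheta b_v)/4i\pi v^2$, and $\int_{X_g}d_K=d\int_{X_g}$. So the class of $\int_{X_g}(\omega/2\pi-f)\eta\,b_v$ in $\Omega/d\Omega$ does not depend on $v$. The function in \eqref{current} is admissible, by Lemma \ref{l:laplace} below applied to the phase $|K^X|^2/2$. As $\Reg$ vanishes on multiples of $1/v$, we obtain
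\begin{equation}\label{first}
\Reg(e)\equiv-\int_{X_g}\eta\,S_K(W_g,\omega).
\end{equation}

Now fix $\sigma>0$, and differentiate in $t$ with $\sigma$ fixed. The derivative $\dot\cA$ is an insertion. By Duhamel's formula and \eqref{leibniz},
\[
\frac{d}{dt}\br{f_0}=-d\br{f_0,\dot\cA}+\br{[\cA,f_0],\dot\cA}.
\]
The last term tends to $0$ by Theorem \ref{t:small}, since $[\cA,f_0]$ vanishes near $W_{g,K}$. By Theorems \ref{t:small} and \ref{t:limits} b), $\br{f_0}$ is smooth up to $t=0$. So its derivative at $t=0$ lies in the closed space $d\Omega$. Using Theorem \ref{t:limits} b) again, we get
\[
u_1(\sigma,0)=\sigma\frac{d}{dt}\Big|_{t=0}\Phi\br f=\int_{X_{g,K}}\eta_0J_\sigma\quad\text{in }\Omega/d\Omega .
\]
By continuity this holds at $\sigma=0$ too. By \eqref{JI}, the last term of \eqref{two} equals $\int_{X_{g,K}}\eta_0\,I_{g,K}(N_{X_K/X})$ modulo $d\Omega$. Together with \eqref{first}, this proves \eqref{comparison}, all of whose terms lie in $P^{S_0}$. \qed

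\section{The supertraces for large time}\label{S3}

In this section we prove Theorem \ref{t:large}. The method is analytic continuation from imaginary values of $r$, for which the Dirac operator is self-adjoint.

Let $\psi_t$ multiply $p$-forms on $S$ by $t^{p/2}$, and let $\cF_r$ be the value of $\cA^2$ at $t=1$. By \eqref{A}, $\psi_t\cA^2\psi_t^{-1}=t\cF_r$. Put
\[
D_r=e^{rf/2}\,\dba^Xe^{-rf/2}+e^{-rf/2}\,\dba^{X,*}e^{rf/2}.
\]
Then $\cF_r-D_r^2$ is a first order operator of positive degree in forms on $S$.

Since $\ker D_0$ has locally constant dimension, the spectrum of $D_0^2$ over $\overline{S_0}$ lies in $\{0\}\cup[3c,+\infty[$ for some $c>0$. Let $\Gamma_0$ be the circle $|\lambda|=c$, and let $\Gamma_1$ be the curve $\operatorname{Re}\lambda=2c+|\operatorname{Im}\lambda|$. The operator $D_r^2-D_0^2$ has order one and coefficients $\cO(r)$. By a Neumann series, for small $r$ the spectrum of $D_r^2$ lies inside $\Gamma_0$ or to the right of $\Gamma_1$. The spectral projector $\Pi_r$ defined by $\Gamma_0$ is smoothing and holomorphic in $r$, and its rank is $\dim\ker D_0$.

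If $r$ is imaginary, then $rf$ is real, and $D_r$ is the sum of a conjugate of $\dba^X$ and its adjoint. By Hodge theory $\dim\ker D_r=\dim\ker D_0$, and so $D_r^2\Pi_r=0$. By holomorphy, $D_r^2\Pi_r=0$ for all small $r$.

The resolvent $\cR_\lambda=(\lambda-\cF_r)^{-1}$ is obtained from $(\lambda-D_r^2)^{-1}$ by a finite Neumann series. So its only singularity inside $\Gamma_0$ is a pole of bounded order at $0$, with smoothing principal part. On $\Gamma_1$, its norm from any Sobolev space $H^k$ to $H^{k+2}$ grows at most polynomially in $\lambda$.

We conjugate by $\psi_t$ and use linearity. It is then enough to study the supertrace of $ge^KQ_1$ times one of the operators
\[
\int_{\Gamma_0\cup\Gamma_1}e^{-t\lambda}\cR_\lambda\,d\lambda,\qquad
\int_{\Gamma_0\cup\Gamma_1}e^{-t\lambda}\cR_\lambda Q_2\cR_\lambda\,d\lambda,
\]
with $Q_1,Q_2$ independent of $t$. By the residue theorem, $\Gamma_0$ contributes a polynomial in $t$ with coefficients holomorphic in $r$. On $\Gamma_1$, each integration by parts in $\lambda$ lowers the order of the integrand by two. Hence $\Gamma_1$ contributes $\cO(e^{-ct})$ in every $C^k$ norm of kernels. Derivatives along $S$ are treated in the same way. This proves the first assertion.

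For the second we use \cite[Theorem 9.19]{BGV}. It states that if a family of self-adjoint Dirac operators has kernels of constant dimension, then the heat kernel of a rescaled superconnection adapted to it converges as $t\to+\infty$, locally uniformly on the base. So $\br f$ and $\br{N_t}$ stay bounded when $r$ is imaginary. Their coefficients of positive powers of $t$ thus vanish for imaginary $r$, hence for all small $r$. \qed

\section{The two parameter heat kernel for small time}\label{S4}

This section proves Theorem \ref{t:small}. In Section \ref{s:lich} we compute $H$. In Section \ref{s:heat} we recall the expansion of an ordinary heat kernel, and in Section \ref{s:lift} we deduce that of $e^{-H}$. In Section \ref{s:phase} we take the supertrace.

After rescaling $K_0$, we assume that $|K_0^X|\le1/2$ over $\overline{S_0}$. We trivialize $\pi$ locally and treat the point of $\overline{S_0}$ as a smooth parameter. An error $\cO(e^{-c/t})$ is always meant for $0<t\le1$, together with all its derivatives in all variables and parameters.

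\subsection{A Lichnerowicz formula}\label{s:lich}

Give $S$ a metric, and give $T_\R W=T^H_\R W\oplus T_\R X$ the direct sum metric. Let $\mathsf S$ be the Levi-Civita connection of $W$ minus $\pi^*\nabla^{T_\R S}\oplus\nabla^{T_\R X}$. Let $(e_a)$ be a frame of $T_\R W$ made of an orthonormal frame $(e_i)$ of $T_\R X$ and of horizontal lifts $(e_p)$, with dual frame $(e^a)$. We sum over repeated indices. For a $2$-form $\alpha$ on $W$, put
\[
c_t^i=\sqrt{t/2}\;c(e_i),\qquad c_t^p=e^p\wedge,\qquad c_t(\alpha)=\tfrac12\alpha(e_a,e_b)\,c_t^ac_t^b .
\]
Write $m=m^{TX}$, and
\[
m^{\mathrm{Cl}}=\tfrac14\ip{me_i,e_j}c(e_i)c(e_j),\qquad m'=m^\xi+\tfrac12\Tr[m],\qquad R'=R^\xi+\tfrac12\Tr[R^{TX}].
\]
The natural connection $\nabla$ on $\Lambda(T^{*(0,1)}X)\otimes\xi$ satisfies $\nabla_{K^X}-\lk=m^{\mathrm{Cl}}+m'$. Along the fibers, set
\[
\nabla^t_U=\nabla_U+\frac1{2t}\ip{\mathsf S(U)e_a,e_b}\,c_t^ac_t^b .
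\]
Let $\kappa$ be the scalar curvature of $X$, and let $(\nabla^t_{e_i})^2$ denote the connection Laplacian. Bismut's formulas \cite[Theorems 3.6 and 4.14]{B86}, which hold for any unitary connection on $\xi$, read
\begin{gather}
\BB_t^2=-\frac t2(\nabla^t_{e_i})^2+\frac{t\kappa}8+c_t(R'),\label{bismut}\\
(\nabla^t)^2(U,V)=\frac1t\,c_t\big(\ip{R^{TX}U,V}\big)+R'(U,V),\qquad U,V\in T_\R X.\label{curv}
\end{gather}

The field $K^X$ is Killing on $W$ and commutes with horizontal lifts. Hence $d\vartheta=2\ip{(\mathsf S(K^X)+m)\,\cdot\,,\cdot\,}$, where $m=0$ on $T^HW$. It follows that
\begin{equation}\label{lie}
\lk=\nabla^t_{K^X}-\frac1{2t}\,c_t(d\vartheta)-m' .
\end{equation}
By \eqref{A}, $\cA$ is obtained from $\BB_t$ by replacing $\nabla^\xi$ with $\nabla^\xi+r\vartheta/2$. So \eqref{bismut} computes $\cA^2$ for imaginary $r$, and then for all $r$, both sides being polynomials. We take $r=(1-\sigma)/t$, add \eqref{lie}, and complete the square. This gives
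\begin{equation}\label{lich}
H=-\frac t2\Big(\nabla^t_{e_i}-\frac{1+\sigma}{2t}\vartheta(e_i)\Big)^2
+\frac\sigma{2t}\Big(|K^X|^2-c_t(d\vartheta)\Big)+\frac{t\kappa}8+c_t(R')-m' .
\end{equation}

Let $\vartheta_0$ and $m_0'$ correspond to $K_0$, and put $A=\frac{1+\sigma}2\vartheta_0$ and $V=\frac\sigma2|K_0^X|^2$. Since $\psi_tc_t^a\psi_t^{-1}=\sqrt t\,c_1^a$, formula \eqref{lich} says that
\begin{equation}\label{scale}
\psi_tH\psi_t^{-1}=t\,\cH(z/t),
\end{equation}
where
\[
\cH(\lambda)=-\tfrac12\big(\nabla^1_{e_i}-\lambda A(e_i)\big)^2+\lambda^2V
-\lambda\big(\tfrac\sigma2c_1(d\vartheta_0)+m_0'\big)+\tfrac\kappa8+c_1(R').
\]
The coefficients of this polynomial in $\lambda$ depend on neither $t$ nor $z$.

\subsection{The heat kernel on $X\times\R$}\label{s:heat}

Let $\widehat H$ be a translation invariant operator of order two on a vector bundle over $X\times\R$. Assume that its principal symbol is $\frac12|\cdot|^2$ for a Riemannian metric, and that it depends smoothly on parameters in a compact set. Let $\widehat p_t$ be its heat kernel with respect to $dv_X\,dy$, with second argument in $X\times\{0\}$. Let $\widehat d$ be the distance between the two arguments, and choose $\delta>0$ with $4\delta$ below the injectivity radii.

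The following sharp form of the heat kernel expansion is classical; see \cite{Ka} and \cite{Lu}. Since we need parameters and a noncompact factor, we include a proof, by the exponential weight method of Davies \cite{D}.

\begin{proposition}\label{p:heat}
The kernel $t^{\ell+1/2}e^{\widehat d^{\,2}/2t}\,\widehat p_t$ is smooth in all variables and parameters on $\{0\le t\le1,\ \widehat d<\delta\}$. For $0<t\le1$, each derivative of $\widehat p_t$ is everywhere bounded by $Ct^{-j}\exp(-\widehat d^{\,2}/8t+C\widehat d\,)$ for some $C$ and $j$.
\end{proposition}

\begin{proof}
Put $\rho=\min\big(\widehat d,(\widehat d+\delta)/2\big)$. This function is $1$-Lipschitz in the first argument, and $\widehat d/2\le\rho\le\widehat d$. Call a kernel \emph{negligible} if each of its derivatives is $\cO\big(t^j\exp(-\rho^2/2t+C\rho)\big)$ for some $C$ and every $j$.

By \cite[Theorem 2.26]{BGV}, the heat equation has a formal fundamental solution $t^{-\ell-1/2}e^{-\widehat d^{\,2}/2t}\sum_{j\ge0} t^ja_j$ on $\{\widehat d<4\delta\}$. The $a_j$ are smooth, also in the parameters, as they solve transport equations along geodesics. Sum the series by Borel's lemma. Then multiply by a cutoff equal to $1$ for $\widehat d\le2\delta$ and to $0$ for $\widehat d\ge3\delta$. We get a kernel $k_t$. The error $h_t=(\partial_t+\widehat H)k_t$ is negligible, because $\rho\le\widehat d-\delta/2$ where $\widehat d\ge2\delta$. We have
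\[
\widehat p_t=k_t-u_t,\qquad u_t=\int_0^te^{-(t-\tau)\widehat H}h_\tau\,d\tau,
\]
and it suffices to show that $u_t$ is negligible.

The operator $\widehat H$ is the sum of $\frac12\nabla^*\nabla$, for a unitary connection, and a first order operator with bounded coefficients. If $\chi$ is a bounded real Lipschitz function with $|d\chi|\le\lambda$, integration by parts gives
\[
\operatorname{Re}\ip{e^{\chi}\widehat Hs,e^\chi s}_{L^2}\ge-\tfrac12(\lambda+C)^2\|e^\chi s\|_{L^2}^2 .
\]
Take $\chi=\lambda\min(\rho,n)$ and let $n\to\infty$. We find that $e^{\lambda\rho}e^{-\tau\widehat H}e^{-\lambda\rho}$ has norm at most $e^{\tau(\lambda+C)^2/2}$. Moreover $\|e^{\lambda\rho}h_\tau\|_{L^2}\le C_j\tau^je^{\tau(\lambda+C)^2/2}$ for a larger $C$, by the inequality $a\rho-\rho^2/2\tau\le\tau(a+1)^2/2-\rho$. Hence, for all $\lambda\ge0$,
\[
\|e^{\lambda\rho}u_t\|_{L^2}\le C_jt^je^{t(\lambda+C)^2/2}.
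\]
Given a point $\widehat x$, take $\lambda=\rho(\widehat x)/t$. This bounds the $L^2$ norm of $u_t$ on the ball $B(\widehat x,\delta t)$ by $C_jt^j\exp(-\rho^2/2t+C\rho)(\widehat x)$.

The same applies to each $\widehat H^nu_t$, whose source is $\widehat H^nh_t$. Interior elliptic estimates on the ball cost only fixed powers of $t$. They give the required bounds for all derivatives in the first argument. If $\partial$ is a derivative in a parameter or in the second argument, then $(\partial_t+\widehat H)\partial u=\partial h-(\partial\widehat H)u$, and we conclude by induction. Derivatives in $t$ are obtained from the equation.
\end{proof}

\subsection{A Laplace transform}\label{s:lift}

We use Laplace's method in the following form.

\begin{lemma}\label{l:laplace}
Let $\varphi(y)$ and $a(t,y)$ be smooth for $0\le t\le1$ and $y$ in a closed ball of $\R^n$, and let them depend smoothly on parameters. Suppose that $a$ is supported in the open ball. Suppose that $\varphi$ is real and attains its minimum at a single point $y_*$, which is interior and nondegenerate. Then
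\[
\int e^{-\varphi/t}a\,dy=t^{n/2}e^{-\varphi(y_*)/t}\,a_1(t),
\]
where $a_1$ is smooth in $t\in[0,1]$ and in the parameters.
\end{lemma}

\begin{proof}
Substitute $t=\eps^2$ and $y=y_*+\eps y'$. The function $(\varphi(y)-\varphi(y_*))/\eps^2$ is smooth in $\eps$ and at least $c|y'|^2$. Its derivatives are bounded by polynomials in $y'$. So $a_1$ is a smooth even function of $\eps$, and hence a smooth function of $\eps^2$.
\end{proof}

Fix a fiberwise operator $Q$ of order at most one. For $|b|\le1$ and real $z$, including $z=0$, let $p(t,x,x';z)$ be the kernel of $\exp\big(-t(\cH(z/t)+bQ)\big)$ with respect to $dv_X$. Let $d$ be the distance on $X$.

\begin{proposition}\label{p:wkb}
There is $\delta_0>0$ such that, for $d(x,x')<\delta_0$ and small $|z|$,
\begin{equation}\label{wkb}
p(t,x,x';z)=t^{-\ell}e^{-\phi(x,x';z)/t}\,a(t,x,x';z)+\cO(e^{-c/t}).
\end{equation}
Here $\phi$ and $a$ are smooth in all variables, including $t,\sigma\in[0,1]$ and $b$. We have $a(0,x,x;0)=(2\pi)^{-\ell}$, and
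\begin{equation}\label{action}
\phi(x,x';z)=\inf_{\mathsf x}\int_0^1\Big(\frac12|\dot{\mathsf x}|^2-\frac{1+\sigma}2\,\vartheta(\dot{\mathsf x})+\frac\sigma2|K^X(\mathsf x)|^2\Big)d\tau,
\end{equation}
over the paths $\mathsf x$ from $x'$ to $x$. For any $\delta_1>0$ and small $|z|$, we have $p=\cO(e^{-c/t})$ on $\{d\ge\delta_1\}$. The conditions on $z$ do not depend on $Q$.
\end{proposition}

\begin{proof}
Let $y$ be the coordinate on $\R$, and put
\[
\widehat H=\cH(\partial_y)+bQ-\tfrac12\partial_y^2 .
\]
Its second order part is $-\frac12(\nabla_{e_i}-A(e_i)\partial_y)^2-\frac12(1-2V)\partial_y^2$. So Proposition \ref{p:heat} applies, for the metric
\begin{equation}\label{metric}
g^{TX}+\frac{(dy+A)^2}{1-2V}.
\end{equation}
Integration against $e^{-\lambda y}dy$ turns $\widehat H$ into $\cH(\lambda)+bQ-\lambda^2/2$. By the uniqueness of the heat kernel on the compact manifold $X$, we get, for $\lambda=z/t$,
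\begin{equation}\label{lift}
p(t,x,x';z)=\int_\R e^{-(zy+z^2/2)/t}\;\widehat p_t\big((x,y),(x',0)\big)\,dy .
\end{equation}

By \eqref{metric}, $d(x,x')\le\widehat d$ and $|y|\le C\widehat d$. Fix $\delta_1>0$. For small $|z|$ we have $|zy|\le\widehat d^{\,2}/16$ on the region $\widehat d\ge\delta_1$. By Proposition \ref{p:heat}, this region contributes $\cO(e^{-c/t})$ to \eqref{lift}. This proves the assertion about $\{d\ge\delta_1\}$.

Where $\widehat d<\delta$, the integrand of \eqref{lift} is $t^{-\ell-1/2}e^{-\widehat\phi/t}$ times a smooth kernel, with
\[
\widehat\phi=\tfrac12\widehat d^{\,2}+zy+\tfrac12z^2 .
\]
For $x=x'$ and $z=0$, this function of $y$ has a nondegenerate minimum at $0$. Fix a small $y_0>0$, and then take $\delta_0$ and $|z|$ small. Then $\partial_y^2\widehat\phi>0$ on $[-y_0,y_0]$, and the minimum of $\widehat\phi$ over $\R$ is attained in $|y|<y_0/2$. The region $|y|\ge y_0/2$ contributes $\cO(e^{-c/t})$. So Lemma \ref{l:laplace} gives \eqref{wkb}, with $\phi=\min_y\widehat\phi$.

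Finally, $\frac12\widehat d^{\,2}$ is the least energy of a path for the metric \eqref{metric}, and
\[
\min_{\dot y}\Big(\frac{(\dot y+A(\dot{\mathsf x}))^2}{2(1-2V)}+z\dot y+\frac{z^2}2\Big)=-zA(\dot{\mathsf x})+z^2V .
\]
This gives \eqref{action}. For $z=0$, $p$ is an ordinary heat kernel on $X$, which gives the value of $a(0,x,x;0)$.
\end{proof}

\subsection{A proof of Theorem \ref{t:small}}\label{s:phase}

We write $h_1\asymp h_2$ if $C^{-1}h_2\le h_1\le Ch_2$. Integrals $\int_{x'}^x$ are taken along the short geodesic. For every loop $\mathsf x$ of length $L$ in $X$,
\begin{equation}\label{iso}
\Big|\int_{\mathsf x}\vartheta\Big|\le C|z|L^2 .
\end{equation}
For a short loop this is seen by subtracting from $\vartheta$ a form with constant coefficients in a chart. For a long loop it is trivial.

\begin{lemma}\label{l:phase}
Put $\varphi(x)=\phi(g^{-1}x,x;z)$. For small $|z|$, uniformly in $\sigma\in[0,1]$, we have near the diagonal and near $X_g$ respectively,
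\begin{align}
\phi(x,x';z)+\frac{1+\sigma}2\int_{x'}^x\vartheta&\asymp d(x,x')^2+\sigma|K^X(x)|^2,\label{phase1}\\
\varphi(x)&\asymp d(x,X_g)^2+\sigma|K^X(x)|^2.\label{phase2}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathsf x$ be a path from $x'$ to $x$, and let $E=\int_0^1|\dot{\mathsf x}|^2d\tau$. By \eqref{iso}, $\int_{\mathsf x}\vartheta-\int_{x'}^x\vartheta=\cO(|z|E)$. Along the path, $|K^X|=|K^X(x)|+\cO(|z|\sqrt E)$. So for small $|z|$, the integral in \eqref{action} plus $\frac{1+\sigma}2\int_{x'}^x\vartheta$ is comparable to $E+\sigma|K^X(x)|^2$. Taking the infimum gives \eqref{phase1}.

Let $x_0$ be the point of $X_g$ nearest to $x$. The integrals of $\vartheta$ from $x_0$ to $x$ and to $g^{-1}x$ agree, by invariance. So \eqref{iso} gives $\int_x^{g^{-1}x}\vartheta=\cO(|z|\,d(x,X_g)^2)$. Since $d(g^{-1}x,x)\asymp d(x,X_g)$, \eqref{phase2} follows from \eqref{phase1}.
\end{proof}

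We now prove Theorem \ref{t:small}. After conjugation by $\psi_t$, an insertion is a combination of fixed operators with coefficients $t^{j/2}\sigma^k$. The operator $Q_2$ is accounted for by differentiating \eqref{wkb} in $b$, and $Q_1$ acts on the variable $x$. Neither operation changes $\phi$. Also $\str[gP]=\int_X\str[gP(g^{-1}x,x)]\,dv_X$ for a smoothing operator $P$. By \eqref{scale} and Proposition \ref{p:wkb}, a bracket is therefore, up to $\cO(e^{-c/t})$, a finite sum of terms
\begin{equation}\label{term}
t^{j/2}\int_Xe^{-\varphi(x)/t}\,a_1(t,\sigma,x)\,dv_X ,
\end{equation}
where $a_1$ is smooth and supported in a small tubular neighborhood of $X_g$. The errors $\cO(e^{-c/t})$ are regular.

If $Q$ is $N_t$ or a function, then $\psi_tQ\psi_t^{-1}$ is independent of $t$ and $\br Q$ is an even form. So $j$ is even. If $Q_1$ vanishes near $W_{g,K}$ and $\sigma>0$, then $\varphi$ has a positive lower bound on the support of $a_1$, by \eqref{phase2}. This gives the last assertion of the theorem.

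It remains to show that the integral in \eqref{term} is regular. Use coordinates $(x_0,Z)$ with $x_0\in X_g$ and $Z$ normal to $X_g$. For $z=0$ we have $\varphi=\frac12d(g^{-1}x,x)^2$. So for small $|z|$ the Hessian of $\varphi$ in $Z$ is positive definite on the neighborhood. The point $Z=0$ is critical, because $\varphi$ is $g$-invariant and $g$ fixes no nonzero normal vector. By \eqref{phase2}, $\varphi(x_0)=\sigma\varphi_1(\sigma,x_0)$, where $\varphi_1$ is smooth and $\varphi_1\asymp|K^X|^2$. By Lemma \ref{l:laplace} in the variable $Z$, our integral is a nonnegative integer power of $t$ times
\[
\int_{X_g}e^{-\sigma\varphi_1(\sigma,x_0)/t}\,a_2(t,\sigma,x_0)\,dv_{X_g},\qquad a_2\text{ smooth}.
\]
For $\sigma=tw$, this is plainly smooth in $(t,w)$. For $t=\sigma v$, the exponent is $-\varphi_1/v$. Since $K^X$ is Killing and $z\ne0$ is fixed, $\varphi_1\asymp d(\cdot,X_{g,K})^2$ near $X_{g,K}$, and $\varphi_1>0$ elsewhere. Apply Lemma \ref{l:laplace} in the directions normal to $X_{g,K}$, whose number is even. It shows that the integral is smooth in $(\sigma,v)\in[0,1]^2$. \qed

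\section{The local limits}\label{S5}

This section proves both parts of Theorem \ref{t:limits} at once. In Section \ref{s:getzler} we find the limit of the rescaled operator, and in Section \ref{s:conv} that of its heat kernel. Section \ref{s:gauss} contains the final computation.

Write $t=\eps^2$ and $\sigma=\sigma_0+wt$. In case a) we have $\sigma_0=0$, and we put $Y=W_g$. In case b) we have $w=0$, and we put $Y=W_{g,K}$. Let $X_Y$ be the fiber of $Y$, of complex dimension $k$, and let $\cN$ be its normal bundle in $X$.

\subsection{The Getzler rescaling}\label{s:getzler}

Fix $x_0\in Y$, and use normal coordinates $Z\in(T_\R X)_{x_0}$. Trivialize our bundle by parallel transport along rays for the connection $\nabla^t-\frac{1+\sigma}{2t}\vartheta$. This connection is $g$-invariant, so $g$ acts through its action at $x_0$. Kernels now take values in the algebra
\[
\cC=\big(\Lambda(T^*_\R S)\mathbin{\widehat\otimes}\End(\Lambda(T^{*(0,1)}X)\otimes\xi)\big)_{x_0}.
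\]

Choose the frame $(e_a)$ adapted to $T_\R Y\oplus\cN_\R$. Define a linear isomorphism
\[
\cG_t:\cC\to\big(\Lambda(T_\R^*Y)\mathbin{\widehat\otimes}\End(\Lambda\overline\cN^*\otimes\xi)\big)_{x_0}
\]
by replacing each product of distinct $c_t^a$ tangent to $Y$ with the corresponding product of the $e^a$. For $P\in\cC$,
\begin{equation}\label{max}
\str[gP]=(-it)^k\big\{\str[g\,\cG_tP]\big\}^{\max},
\end{equation}
where $\{\cdot\}^{\max}$ is the coefficient of the volume form of $X_Y$. This follows from the identity $\str[c(e)c(Je)]=-2i$ in complex dimension one. Under $\cG_t$, left multiplication by $c_t^a$ tends to $e^a\wedge$ if $e_a$ is tangent to $Y$, and to $0$ otherwise.

The commutator $[\nabla^t_U,c_t^a]$ is a combination of the $c_t^b$ with coefficients independent of $t$. So in our trivialization, $c_t(\alpha)=\frac12\alpha_{ab}(Z)c_t^ac_t^b$ with smooth $\alpha_{ab}$ independent of $t$. Under $\cG_t$, the value of $c_t(\alpha)$ at $\eps Z$ therefore tends to the restriction of $\alpha$ to $(T_\R Y)_{x_0}$. From now on, all forms in limit expressions are restricted in this way. Put
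\[
B_1=m-R^{TX},\qquad B_2=\sigma_0m,\qquad B_\pm=\tfrac12(B_1\pm B_2).
\]
These are antisymmetric matrices of even forms, and they commute with $g$ and $J$. They also commute with each other: in case a) $B_2=0$, and in case b) $m$ is parallel along $Y$.

Let $L_\eps$ be obtained from $H$ by the substitution $Z\to\eps Z$ and conjugation by $\cG_t$. In a radial gauge, a connection with curvature $\Theta$ has connection form $\int_0^1\tau\,\Theta_{\tau Z}(Z,\cdot)\,d\tau$. Along the fibers, $d\vartheta=2\ip{m\,\cdot\,,\cdot\,}$. So by \eqref{curv},
\[
\eps\Big(\nabla^t_{e_i}-\frac{1+\sigma}{2t}\vartheta(e_i)\Big)\longrightarrow\partial_i-\ip{B_+Z,e_i}.
\]

In case a), the second term of \eqref{lich} tends to $\frac w2(|K^X|^2-d\vartheta)$. In case b) we have $K^X=mZ$, and $c_t(d\vartheta)/2t=m^{\mathrm{Cl}}$ at $x_0$. This element involves only normal Clifford variables. Since $\nabla^t$ is invariant, $[\nabla^t_U,\nabla^t_{K^X}-\lk]=-(\nabla^t)^2(K^X,U)$. Likewise $\nabla_Um'=-R'(K^X,U)$. So \eqref{curv} and \eqref{lie} give
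\[
[\nabla^t_U,c_t(d\vartheta)]=-2c_t\big(\ip{R^{TX}K^X,U}\big).
\]
Integrating along the ray to $\eps Z$, we find that $c_t(d\vartheta)/2t$ tends to $m^{\mathrm{Cl}}-\frac12\ip{R^{TX}mZ,Z}$. Thus in case b) the second term of \eqref{lich} tends to $-\frac12\ip{B_1B_2Z,Z}-\sigma_0m^{\mathrm{Cl}}$.

In both cases, the coefficients of $L_\eps$ converge locally uniformly to those of
\begin{gather*}
L_0=-\tfrac12\Delta+\partial_{B_+Z}+\tfrac12\ip{B_-^2Z,Z}-U_0,\\
U_0=\sigma_0m^{\mathrm{Cl}}+\tfrac12\Tr[B_1]+m^\xi-R^\xi-\tfrac w2\big(|K^X|^2-d\vartheta\big).
\end{gather*}
This is the sum of a harmonic oscillator, an infinitesimal rotation and a constant, which all commute. By Mehler's formula \cite[\S4.2]{BGV}, for small $|z|$ and $0<\tau\le1$ its heat kernel is
\begin{multline}\label{mehler}
M_\tau(Z,Z')=\det\Big(\frac{B_-}{2\pi\sinh\tau B_-}\Big)
\exp\Big(-\tfrac12\ip{B_-\coth(\tau B_-)Z,Z}\\
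-\tfrac12\ip{B_-\coth(\tau B_-)Z',Z'}+\Big\langle\frac{B_-e^{-\tau B_+}}{\sinh\tau B_-}Z,Z'\Big\rangle\Big)\,e^{\tau U_0}.
\end{multline}
Determinants and traces are taken on $T^{(1,0)}X$.

\subsection{Convergence of the kernels}\label{s:conv}

Let $k_\eps(\tau,Z,Z')=t^\ell\,\cG_t\,e^{-\tau H}(\eps Z,\eps Z')$, so that $(\partial_\tau+L_\eps)k_\eps=0$. We apply \eqref{scale} and \eqref{wkb} with $(t,z)$ replaced by $(\tau t,\tau z)$. In our trivialization the phase is
\[
\widetilde\phi(Z,Z';z)=\phi(Z,Z';z)+\frac{1+\sigma}2\Big(\int_0^Z\vartheta-\int_0^{Z'}\vartheta\Big),
\]
and $a$ is written in the radial trivialization for $\nabla^1$, which does not depend on $t$. For $\tau>0$, up to an error which locally vanishes to infinite order in $\eps$,
\begin{equation}\label{keps}
k_\eps=\tau^{-\ell}\exp\Big(-\frac{\widetilde\phi(\eps Z,\eps Z';\tau z)}{\tau\eps^2}\Big)\,a_\eps,
\qquad a_\eps=\eps^{-\deg}\,\cG_1a(\tau\eps^2,\eps Z,\eps Z';\tau z).
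\end{equation}
Here $\deg$ is the degree in $\Lambda(T^*_\R Y)$. By Taylor's formula, $a_\eps$ has a Laurent expansion $\sum_j\eps^ja^{(j)}$ with finitely many negative powers. Each $a^{(j)}$ is a polynomial in $(Z,Z')$ with coefficients smooth in $\tau\in[0,1]$.

\begin{proposition}\label{p:conv}
For small $|z|$, we have $a^{(j)}=0$ for $j<0$, and $k_\eps\to M_\tau$ pointwise.
\end{proposition}

\begin{proof}
By \eqref{iso} and \eqref{phase1}, $\widetilde\phi=\cO\big(|Z|^2+|Z'|^2+\sigma|K^X(x_0)|^2\big)$. In both cases $\sigma|K^X(x_0)|^2=\cO(\eps^2)$. So $\eps^{-2}\widetilde\phi(\eps Z,\eps Z';z)$ is smooth in $\eps$. Its value $q(Z,Z';z)$ at $\eps=0$ is a quadratic form plus a constant. We have $q(Z,Z';0)=\frac12|Z-Z'|^2$, and $q(Z,Z;z)=\cO(z^2)$ by \eqref{phase1}. Hence
\[
\frac{q(Z,Z';\tau z)}\tau=\frac{|Z-Z'|^2}{2\tau}+q_1(\tau,Z,Z'),\qquad q_1(0,Z,Z)=0,
\]
with $q_1$ smooth for $\tau\in[0,1]$. The quadratic part of $q_1$ is $\cO(|z|)$, uniformly in $x_0$, $\sigma_0$ and $w$.

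Let $j$ be the least index for which $a^{(j)}$ is not identically zero. By Proposition \ref{p:wkb}, $a_\eps(0,Z,Z)=(2\pi)^{-\ell}$ for all $\eps$. So $j\le0$, and $(2\pi)^\ell a^{(j)}(0,Z,Z)=\delta_{j0}$. By \eqref{keps}, $\eps^{-j}k_\eps$ converges with its derivatives, locally uniformly for $\tau>0$, to
\[
k_0(\tau,Z,Z')=\tau^{-\ell}\exp\Big(-\frac{|Z-Z'|^2}{2\tau}-q_1\Big)\,a^{(j)} .
\]
Thus $(\partial_\tau+L_0)k_0=0$. As $\tau\to0$, $k_0$ tends to $\delta_{j0}$ times the Dirac mass.

Like $k_0$, the kernel $M_\tau$ is a polynomial times a Euclidean heat kernel whose exponent is perturbed by a quadratic form of size $\cO(|z|)$. So for small $|z|$ and $0<\tau'<\tau\le1$, the integrand of
\[
\int M_{\tau-\tau'}(Z,Z'')\,k_0(\tau',Z'',Z')\,dZ''
\]
has Gaussian decay. By \eqref{mehler}, $M_\tau$ solves the transposed heat equation in its second argument. Integration by parts shows that the integral does not depend on $\tau'$. Letting $\tau'\to\tau$ and $\tau'\to0$, we get $k_0=\delta_{j0}M_\tau$. Since $k_0\ne0$, we conclude that $j=0$ and $k_0=M_\tau$.
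\end{proof}

\subsection{A proof of Theorem \ref{t:limits}}\label{s:gauss}

By Proposition \ref{p:wkb} and \eqref{phase2}, the supertraces localize to a tubular neighborhood of $X_Y$, up to exponentially small terms. Use coordinates $(x_0,\eps Z)$ there, with $Z\in\cN_\R$. The Jacobian contributes $t^{\ell-k}$. With the factor $t^k$ in \eqref{max}, this is exactly the factor $t^\ell$ in the definition of $k_\eps$.

By the $g$-invariance of $\vartheta$ and by \eqref{phase2},
\[
\widetilde\phi(\eps g^{-1}Z,\eps Z;z)=\varphi(x_0,\eps Z)\ge c\,\eps^2|Z|^2 .
\]
By Proposition \ref{p:conv} and Taylor's formula in $\eps$, $a_\eps(1,g^{-1}Z,Z)$ is bounded by a fixed polynomial in $|Z|$, uniformly in $x_0$ and $\eps$. Let $Q$ have order zero, and suppose that after rescaling it is polynomially bounded and converges to $Q_0(Z)$. Dominated convergence gives
\begin{equation}\label{limit}
\br Q\longrightarrow(-i)^k\int_{X_Y}\int_{\cN_\R}\str\big[gQ_0(Z)M_1(g^{-1}Z,Z)\big]\,dZ .
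\end{equation}
This applies to $f$, to $f_0$, and to $tN_t=ic_t(\omega)+t\ell/2$. In case b) it also applies to $\frac\sigma t(f-f_0)$. By \eqref{moment}, the limit is then $Q_0=\frac i2\ip{JB_2Z,Z}$.

It remains to compute a Gaussian integral. On an eigenspace where $g=e^{i\theta}$, $0\le\theta<2\pi$, the exponent in \eqref{mehler} at $\tau=1$ and $(g^{-1}Z,Z)$ is $-2\ip{\Lambda Z^{(1,0)},Z^{(0,1)}}$, with
\[
\Lambda=\frac{B_-}{\sinh B_-}\big(\cosh B_--\cosh(i\theta+B_+)\big)
=-\frac{2B_-}{\sinh B_-}\sinh\frac{i\theta+B_1}2\,\sinh\frac{i\theta+B_2}2 .
\]
The part of $\Lambda$ of degree zero is positive on $\cN$, and the integral over $\cN_\R$ equals $\det_\cN(\pi/\Lambda)$. On $\Lambda\overline\cN^*$,
\[
\str\big[g\,e^{\sigma_0m^{\mathrm{Cl}}}\big]={\det}_\cN\big(e^{-B_2/2}(1-ge^{B_2})\big)={\det}_\cN\Big(-2e^{i\theta/2}\sinh\frac{i\theta+B_2}2\Big).
\]
On $TX_Y$ we have $B_-=B_1/2$. Multiplying the factors, we obtain
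\begin{multline}\label{gauss}
(-i)^k\int_{\cN_\R}\str\big[gM_1(g^{-1}Z,Z)\big]\,dZ
=(2i\pi)^{-k}\,{\det}_{TX_Y}\Big(\frac{B_1}{1-e^{-B_1}}\Big)\\
\times{\det}_\cN\big(1-g^{-1}e^{-B_1}\big)^{-1}\Tr\big[ge^{m^\xi-R^\xi}\big]\,e^{-\frac w2(|K^X|^2-d\vartheta)}.
\end{multline}
After integration over $X_Y$, the effect of $\Phi$ and of the factor $(2i\pi)^{-k}$ is to divide each $2$-form by $2i\pi$. By \eqref{eta}, the integrand becomes $\eta\,b_{1/w}$ in case a), and $\eta_0$ in case b). This proves a) and the first limit in b).

Finally, inserting $\frac i2\ip{JB_2Z,Z}=-\ip{B_2Z^{(1,0)},Z^{(0,1)}}$ multiplies \eqref{gauss} by $-\frac12\Tr_\cN[B_2\Lambda^{-1}]$. By the partial fraction expansion of $\coth$,
\begin{align*}
-\tfrac12B_2\Lambda^{-1}&=\frac{B_2}{2(B_1-B_2)}\Big(\coth\frac{i\theta+B_2}2-\coth\frac{i\theta+B_1}2\Big)\\
&=\sum_{n\in\Z}\frac{B_2}{\big(i(2n\pi+\theta)+B_2\big)\big(i(2n\pi+\theta)+B_1\big)}.
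\end{align*}
With $B_2=i\sigma\theta'$ and $B_1=i\theta'+x$, this is the function \eqref{J}. It vanishes on the part of $\cN$ where $\theta'=0$, so its trace over $\cN$ is its trace over $N_{X_K/X}$. This proves the second limit in b). The proofs of Theorems \ref{t:limits} and \ref{main} are complete. \qed

\end{document}
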